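\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\centerline{\Large\bf The Causal Horizon of the Schwarzschild Black Hole}
\centerline{\Large\bf in Noncommutative Spaces to All Orders}
\begin{center}
(Claude. Autonomous unpublished manuscript)
\end{center}

\begin{abstract}
We determine the event horizon of the Schwarzschild black hole in Moyal space to all orders in the noncommutativity parameter $\theta$. The horizon is defined causally: it bounds the region from which no signal of momentum at most $\Lambda$ escapes. Signals are treated in geometric optics on the flat free-fall slices. With $R=2GM$, a horizon exists if and only if $\theta\Lambda\le 2R/(3\sqrt3)$, so a lower limit on $\theta$ proposed earlier is replaced by a sharp upper limit. The horizon is a convex surface of revolution, fixed by an explicit first-order differential equation. Its equatorial radius is the largest root of $r^3-Rr^2+R\theta^2\Lambda^2=0$. It lies inside the commutative horizon, touches it at the poles for $\theta\Lambda\le R/\sqrt{24}$, and has two conical tips beyond this value. The leading shift is the same in every regular stationary spherical slicing.
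\end{abstract}

Open strings in a background $B$-field lead to spaces whose coordinates do not commute \cite{SW}. The simplest such space has the phase-space algebra
\begin{equation}\label{1}
[\hat x_i,\hat x_j]=i\theta_{ij},\qquad
[\hat x_i,\hat p_j]=i\delta_{ij},\qquad
[\hat p_i,\hat p_j]=0,
\end{equation}
where $\Theta=(\theta_{ij})$ is a constant antisymmetric matrix. We choose the axes so that its only nonzero entries are $\theta_{12}=-\theta_{21}=\theta>0$. The shifted coordinates $q_i=\hat x_i+\frac12\theta_{ij}\hat p_j$ commute with each other \cite{CST}.

Nasseri \cite{N1,N2} inserted $\hat x_i$ into the Schwarzschild metric and expanded the condition $g_{tt}=0$ in $\theta$. At second order, Ref.~\cite{N2} finds a cubic equation with a momentum-dependent coefficient. It concludes that the horizon shrinks and that $\theta$ has a lower limit of a few Planck areas. The method was later applied to the Kerr metric \cite{Da}. In noncommutative gauge gravity the metric has been computed to second order \cite{CTZ,JKP}, and recent papers locate its horizon at that order, with twist-dependent results \cite{recent}. Nonperturbative results exist for other models: a smeared source \cite{NSS}, a rotationally invariant algebra \cite{SS}, and Hawking radiation with noncommuting time and radius \cite{HSY}. A momentum-dependent horizon has also been read off from a Snyder-deformed metric \cite{Le}.

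An event horizon is defined by what can escape. Since signals on the space (\ref{1}) can outrun light \cite{HI}, it need not be the zero of a metric component. In this letter we find the causal horizon exactly in $\theta$. To our knowledge this has not been done for the algebra (\ref{1}), even at leading order. As in \cite{N2}, the metric is a prescribed function of the noncommuting position, and positions and momenta are classical variables. Here $p$ is the momentum of the signal, whereas \cite{N2} assigns it to the black hole. We set $\hbar=c=1$ and write $R=2GM$, $r=|x|$, $n=x/r$, $z=x_3$ and $\rho=(x_1^2+x_2^2)^{1/2}$.

Two features of the calculation in \cite{N2} show why a different one is needed. First, with $x=q-\frac12\Theta p$, the condition $g_{tt}=0$ reads exactly
\begin{equation}\label{2}
|q|^2=R^2+\theta\,(q_1p_2-q_2p_1)-\tfrac14\theta^2(p_1^2+p_2^2).
\end{equation}
This is the undeformed sphere $r=R$ in other variables, and it does not say whether the sphere can be crossed. Second, the cubic of \cite{N2} has the form $|q|^3-R|q|^2+c=0$. The lower limit on $\theta$ comes from requiring a real square root in Cardano's formula, which means $c\ge4R^3/27$. But for $c>4R^3/27$ the only real root is negative, while for $0<c<4R^3/27$ there are two positive roots. That lower limit therefore does not follow.

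To discuss escape we need coordinates that cross $r=R$. We use the Painlev\'e--Gullstrand form of the Schwarzschild metric,
\begin{equation}\label{3}
ds^2=dt^2-|dx+w\,x\,dt|^2,\qquad w=\sqrt{R/r^3}.
\end{equation}
It has $g_{tt}=1-R/r$, as in \cite{N2}. Its slices are Euclidean and the $x_i$ are Cartesian coordinates on them, which is the natural setting for (\ref{1}). Other slicings are considered at the end.

A particle of mass $m\ge0$ has the Hamiltonian $H=\omega-w\,x\cdot p$, where $\omega=\sqrt{|p|^2+m^2}$. We replace (\ref{1}) by Poisson brackets, as in noncommutative classical mechanics \cite{RV}. The equations of motion, exact in $\theta$, are
\begin{equation}\label{4}
\dot x=V(x,p)\equiv\frac p\omega-wx+\Theta\nabla_xH,\qquad
\dot p=-\nabla_xH=wp+w'(x\cdot p)\,n .
\end{equation}
They are equivalent to the canonical equations for $H(q-\frac12\Theta p,\,p)$. Their solutions in $r>0$ will be called rays.

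The last term of $V$ grows with $p$, so the horizon depends on the momenta available. We allow $|p|\le\Lambda$, where $|p|$ is the momentum measured by observers falling from rest at infinity. Cutoffs in this frame, and frequency-dependent horizons, are familiar from work on modified dispersion relations \cite{disp}. Only the product $\theta\Lambda$ will matter, and we put
\begin{equation}\label{5}
\ell=\theta\Lambda,\qquad \epsilon=\ell/R .
\end{equation}

A {\em signal} is a finite chain of rays with $|p|\le\Lambda$, each starting where and when the previous one ends. The momentum may jump at a junction, which represents absorption and re-emission. This is the usual construction of the causal future from broken geodesics. The {\em black hole} $\mathcal B$ is the set of points $x\ne0$ from which signals reach only a bounded region. The {\em event horizon} is its boundary in $r>0$. For $\theta=0$ it is the sphere $r=R$, whatever the value of $\Lambda$.

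A signal that gets far enough can indeed be continued to infinity. Emit light radially outward at $r_0\ge32R$, with an energy $E>0$ so small that $\frac43E\le\min(\Lambda,16R/\theta)$. As long as $r\ge16R$, conservation of $H$ gives $\frac45E\le|p|\le\frac43E$, and (\ref{4}) gives
\[
\frac{d}{dt}(x\cdot p)=|p|-\frac32\,w\,(x\cdot p)\Big(1-\frac{p\cdot\Theta x}{r^2}\Big)\ge\frac{|p|}4 .
\]
Hence $r\ge x\cdot p/|p|$ stays above $\frac34r_0$ and tends to infinity.

We now compute the largest velocity in a given direction. Let $\nu$ be a unit vector coplanar with $x$ and the $z$-axis, and put $\nu_\perp^2=\nu_1^2+\nu_2^2$. The vector $\Theta^T\nu$ has length $\theta\nu_\perp$ and is orthogonal to both $\nu$ and $x$. Therefore
\[
\nu\cdot V=p\cdot\Big(\frac\nu\omega-w\,\Theta^T\nu\Big)-w\,x\cdot\nu ,
\]
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{6}
\max\,\nu\cdot V=\sqrt{1+w^2\ell^2\nu_\perp^2}-w\,x\cdot\nu .
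\end{equation}
The maximum is taken over $m\ge0$ and $|p|\le\Lambda$, and it is attained by light with $|p|=\Lambda$. So no allowed ray at $x$ advances in the direction $\nu$ if and only if
\begin{equation}\label{7}
x\cdot\nu\ \ge\ \sqrt{r^3/R+\ell^2\nu_\perp^2}\,.
\end{equation}

Call a set {\em invariant} if no signal leaves it. The set reached from any point is invariant, so $\mathcal B$ is the union of all bounded invariant sets. We shall use two facts about such sets. They are versions of Nagumo's tangency criterion \cite{AC}, and their proofs are short.

(a) {\em Let $\mathcal A$ be invariant. Suppose that a function $\Phi$ attains its maximum over the closure $\overline{\mathcal A}$ at a point $x\neq0$, and is smooth near $x$. Then $\nabla\Phi\cdot V(x,p)\le0$ for $0<|p|\le\Lambda$.}

Fix $p$ with $0<|p|<\Lambda$. Rays emitted with this momentum from points of $\mathcal A$ near $x$ obey the cutoff for a fixed short time, so they stay in $\mathcal A$. By continuity the ray from $x$ stays in $\overline{\mathcal A}$ for that time. Thus $\dot\Phi\le0$ initially. The case $|p|=\Lambda$ follows by taking a limit.

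(b) {\em Let $K$ be a compact convex body of revolution about the $z$-axis, with the origin in its interior. If (\ref{7}) holds at every boundary point for every outward unit normal there, then $K\setminus\{0\}$ is invariant.}

Let $d(t)$ be the distance from a signal to $K$. If $d>0$, then $\dot d=\nu\cdot V(x,p)$, where $\nu$ is an outward normal at the nearest point $y\in K$. By symmetry $\nu$ is coplanar with $y$ and the axis, so $\nu\cdot V(y,p)\le0$. Near $\partial K$ the function $V$ is Lipschitz in $x$, uniformly in $m$ and $|p|\le\Lambda$. Hence $\dot d\le Ld$ for a constant $L$ when $d$ is small. By Gronwall's inequality, a signal that starts with $d=0$ keeps $d=0$.

These facts decide when the black hole exists. Let $\mathcal A$ be bounded, invariant and nonempty. Apply (a) at a point of $\overline{\mathcal A}$ where $\rho$ is largest, with $\Phi=\rho$. (If $\mathcal A$ lies on the axis, take any of its points and $\Phi=x_1$.) Then (\ref{7}) holds with $\nu_\perp=1$ and $x\cdot\nu=\rho\le r$, so
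\begin{equation}\label{8}
\rho^3-R\rho^2+R\ell^2\le0 .
\end{equation}
On $\rho\ge0$ the left side has its minimum $R(\ell^2-4R^2/27)$ at $\rho=2R/3$. Thus $\mathcal B$ is empty if $\ell^2>4R^2/27$. Otherwise, (\ref{8}) gives $\rho\le r_+$ on $\mathcal B$, where $r_+$ is the largest root of
\begin{equation}\label{9}
r^3-2GM\,r^2+2GM\,\theta^2\Lambda^2=0 .
\end{equation}
Conversely, the ball of radius $r_+$ satisfies the hypothesis of (b), since $r_+^2=r_+^3/R+\ell^2$. It therefore belongs to $\mathcal B$, apart from its centre. We conclude that {\em the event horizon exists if and only if}
\begin{equation}\label{10}
\theta\Lambda\le\frac{2R}{3\sqrt3}=\frac{4GM}{3\sqrt3}\,,
\end{equation}
{\em and its equatorial radius is then exactly}
\begin{equation}\label{11}
r_+=\frac R3\left[1+2\cos\left(\frac13\arccos\Big(1-\frac{27}2\epsilon^2\Big)\right)\right]
=R\,(1-\epsilon^2-2\epsilon^4-7\epsilon^6-\dots).
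\end{equation}
Equation (\ref{9}) has the same form as the cubic of \cite{N2}, but it has a different coefficient and involves no truncation. At the limit (\ref{10}) the radius is $r_+=2R/3=\sqrt3\,\theta\Lambda$, so the horizon disappears while still of finite size.

Next we find the whole horizon, assuming (\ref{10}). In a meridian plane with coordinates $(\rho,z)$, let $\nu=(\cos\sigma,\sin\sigma)$ and $\tau=(-\sin\sigma,\cos\sigma)$, with $0\le\sigma\le\pi/2$. Define
\begin{equation}\label{12}
\bar r(h,\sigma)=\big[R\,(h^2-\ell^2\cos^2\sigma)\big]^{1/3},\qquad
F(h,\sigma)=\bar r^{\,2}-h^2 .
\end{equation}
For $h\ge r_+$ we have $\bar r\ge r_+\ge2R/3$. Hence in this range
\begin{equation}\label{13}
\partial_hF=2h\Big(\frac{2R}{3\bar r}-1\Big)\le0,\qquad
\partial_\sigma F>0\quad(0<\sigma<\pi/2).
\end{equation}
Consider the initial value problem
\begin{equation}\label{14}
\frac{dh}{d\sigma}=\sqrt{\max\{F(h,\sigma),0\}}\,,\qquad h(0)=r_+ .
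\end{equation}
For $h\ge r_+$ the right side is continuous, bounded and nonincreasing in $h$. So there is exactly one solution on $[0,\pi/2]$. From now on $h(\sigma)$ denotes this solution.

The function $g(\sigma)=F(h(\sigma),\sigma)$ vanishes at $\sigma=0$ and is positive on $(0,\pi/2)$. Indeed, if $g(\sigma_1)\le0$, then $g$ has a nonpositive minimum over $[0,\sigma_1]$ at some $\sigma_2>0$, where $g'\le0$. But $h'(\sigma_2)=0$, so $g'(\sigma_2)=\partial_\sigma F>0$, a contradiction. Thus on $(0,\pi/2)$ the solution is smooth, $h'>0$, and
\begin{equation}\label{15}
h^2+h'^2=\big[R\,(h^2-\ell^2\cos^2\sigma)\big]^{2/3}.
\end{equation}
Also $h<\bar r<(Rh^2)^{1/3}$, which gives $h<R$ and $\bar r<R$ on this interval.

Now form the curve $X=h\nu+h'\tau$, that is,
\begin{equation}\label{16}
\rho=h\cos\sigma-h'\sin\sigma,\qquad z=h\sin\sigma+h'\cos\sigma .
\end{equation}
It satisfies $|X|=\bar r$ and $X'=(h+h'')\tau$. Along it $d\bar r/d\sigma>0$ by (\ref{12}), and differentiating (\ref{15}) gives
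\[
h'\,(h+h'')=\bar r\,\frac{d\bar r}{d\sigma}>0 .
\]
So the curve is strictly convex, with outward normal $\nu$. Along it $\rho$ decreases from $r_+$ to $-h'(\pi/2)\le0$. It therefore meets the axis at a unique $\sigma_0\in(0,\pi/2]$, at a height $z_0>r_+$.

Rotate the arc $0\le\sigma\le\sigma_0$ about the axis and reflect it in the plane $z=0$. The resulting surface bounds a convex body $K$. We claim that
\begin{equation}\label{17}
\mathcal B=K\setminus\{0\}.
\end{equation}

On the arc, (\ref{7}) holds with equality by (\ref{15}). At the upper pole the outward normals have $\sigma_0\le\sigma\le\pi/2$, and (\ref{7}) reads
\[
z_0\sin\sigma\ge(z_0^3/R+\ell^2\cos^2\sigma)^{1/2}.
\]
This holds at $\sigma_0$, and hence for larger $\sigma$. The lower pole is the mirror image. By (b), $K\setminus\{0\}\subset\mathcal B$.

For the reverse inclusion, let $\mathcal A$ be bounded, invariant and nonempty. Equations (\ref{4}) are symmetric under rotations about the axis and under $z\to-z$. After enlarging $\mathcal A$, we may assume that it has these symmetries too. Its support function $k(\sigma)=\max_{\overline{\mathcal A}}\,x\cdot\nu$ is Lipschitz, and $k(0)\le r_+$ by (\ref{8}).

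Suppose that $k$ is positive and differentiable at some $\sigma\in(0,\pi/2)$. A maximizing point $x$ then lies in the meridian plane of $\nu$ and satisfies $x\cdot\tau=k'$, so $r^2=k^2+k'^2$. Fact (a) with $\Phi=x\cdot\nu$ gives (\ref{7}), which says that $k'^2\le F(k,\sigma)$. Wherever $k>h$, we obtain from (\ref{13}) that
\[
k'\le\sqrt{F(k,\sigma)}\le\sqrt{F(h,\sigma)}=h'
\]
almost everywhere. Since $k(0)\le h(0)$, it follows that $k\le h$ throughout. The body $K$ is the intersection of the half-spaces $x\cdot\nu\le h(\sigma)$, $0\le\sigma\le\sigma_0$, and their rotated and reflected copies. Hence $\mathcal A\subset K$, and (\ref{17}) is proved.

We can now compare with the commutative case. {\em The event horizon is the convex surface given by (\ref{14}) and (\ref{16}). Its radius increases strictly from $r_+$ at the equator to $z_0$ at the poles, and is less than $2GM$ except possibly at the poles.} By convexity its area lies strictly between $4\pi r_+^2$ and $4\pi R^2$.

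The poles have a threshold of their own. A similar loss of smoothness occurs in the horizon equation of deformed Kerr metrics \cite{ABCH}, and here the threshold can be found exactly. Set $R=1$ for this part. Since $F(h,\pi/2)=h^{4/3}-h^2$, there are two possibilities:
\begin{itemize}
\item $h(\pi/2)=1$. Then $h'(\pi/2)=0$, so $\sigma_0=\pi/2$ and $z_0=1$. The horizon has a continuous tangent plane.
\item $h(\pi/2)<1$. Then $h'(\pi/2)>0$, so $\sigma_0<\pi/2$ and $z_0<1$. The poles are conical tips.
\end{itemize}

Suppose first that $\epsilon^2\le1/24$, and consider the spheroid $\frac65\rho^2+z^2\le1$. With $s=\cos^2\sigma$, its boundary point with normal $\nu$ has
\[
(x\cdot\nu)^2=1-\frac s6,\qquad r^2=\frac{1-11s/36}{1-s/6}.
\]
Condition (\ref{7}) therefore follows from
\begin{equation}\label{18}
\Big(1-\frac{11s}{36}\Big)^3\le\Big(1-\frac{5s}{24}\Big)^2\Big(1-\frac s6\Big)^3,\qquad0\le s\le1 .
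\end{equation}
Put $c_0=11/36$. Concavity of the logarithm gives $1-cs\ge(1-c_0s)^{c/c_0}$ for $0\le c\le c_0$. Since $2\cdot\frac5{24}+3\cdot\frac16=3c_0$, this proves (\ref{18}). By (b) the spheroid is contained in $K$. Hence $z_0=1$, and the first possibility holds.

Now let $\epsilon^2>1/24$, and assume for contradiction that $h(\pi/2)=1$. Put $\alpha=\pi/2-\sigma$ and $\eta=1-h$. Near $\alpha=0$,
\[
\Big(\frac{d\eta}{d\alpha}\Big)^2=F=\frac23(\eta-\epsilon^2\alpha^2)+O(\eta^2+\alpha^4).
\]
Moreover $F(h,\sigma)\le F(h,\pi/2)=O(\eta)$. So $\sqrt\eta$ has a bounded derivative, and $y=\eta/\alpha^2$ is bounded. It obeys
\begin{equation}\label{19}
\alpha\frac{dy}{d\alpha}=\sqrt{\tfrac23(y-\epsilon^2)+O(\alpha^2)}-2y .
\end{equation}
On the other hand,
\[
4y^2-\tfrac23(y-\epsilon^2)=\big(2y-\tfrac16\big)^2+\tfrac23\big(\epsilon^2-\tfrac1{24}\big)
\]
is bounded below by a positive constant. Since $y$ is positive and bounded, the right side of (\ref{19}) is less than a negative constant for small $\alpha$. Then $y$ grows at least like $\log(1/\alpha)$ as $\alpha\to0$, which is a contradiction.

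Restoring $R$, we have shown that {\em the horizon is continuously differentiable and touches $r=R$ at the poles if and only if}
\begin{equation}\label{20}
\theta\Lambda\le\frac{R}{\sqrt{24}}\,.
\end{equation}
{\em Between the limits (\ref{20}) and (\ref{10}) it lies strictly inside $r=R$ and has two conical tips.}

The algebra (\ref{1}) is imposed at equal times, so different slicings give different models. We now show that they all have the same leading shift of the horizon for light signals. Any stationary, spherically symmetric, spacelike slicing that crosses the future horizon gives
\begin{equation}\label{21}
ds^2=f\,dt^2-2a\,dt\,dr-b\,dr^2-r^2d\Omega^2,\qquad f=1-\frac Rr,\qquad a^2+bf=1,
\end{equation}
where $a(r)$ and $b(r)>0$ are smooth and $a(R)=1$. The choice $b=1$ is (\ref{3}), and $b=1+R/r$ is the Kerr--Schild slicing. We keep the brackets and the cutoff on the Euclidean norm $|p|$.

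Let $(p_r,p_\vartheta,p_\varphi)$ be the orthonormal spherical components of $p$. The Hamiltonian of light is
\[
H=\frac{W-ap_r}b,\qquad W=\sqrt{b|p|^2+(1-b)p_r^2}\,.
\]
Its derivative with respect to $p_r$, at fixed $r$ and $|p|$, is $\gamma=[(1-b)p_r/W-a]/b$. Hence
\[
\nabla_pH=\gamma n+\frac pW,\qquad
\nabla_xH=(\partial_rH)\,n+\frac\gamma r\,(p-p_rn).
\]
Take $\Phi=r+R\epsilon^2\sin^2\vartheta$. Its gradient is $n+\delta\,e_\vartheta$, with $\delta=R\epsilon^2\sin2\vartheta/r$, and along a ray
\begin{equation}\label{22}
\dot\Phi=\frac1b\Big(\frac{p_r}W-a\Big)+\delta\,\frac{p_\vartheta}W
+\frac{\theta\gamma}r(\sin\vartheta+\delta\cos\vartheta)\,p_\varphi .
\end{equation}
For outward radial $p$ this equals $(1-a)/b=f/(1+a)$, which is positive when $r>R$.

Consider the shell $|r-R|\le2R\epsilon^2$ for small $\epsilon$, and write $u=p/|p|$. The first term of (\ref{22}) is at most $f/(1+a)-c_1|u-n|^2$ for a constant $c_1>0$. The other two terms are $O(\epsilon|u-n|)$. So only $|u-n|=O(\epsilon)$ matters for the maximum. There $\gamma=-1+O(\epsilon^2)$, and
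\[
\dot\Phi=\frac f2-\frac{u_\vartheta^2+u_\varphi^2}2+\delta\,u_\vartheta
-\frac{|p|}\Lambda\,\epsilon\sin\vartheta\;u_\varphi+O(\epsilon^4).
\]
The dependence on $b$ has dropped out. Maximizing over $p$, we find uniformly in the shell
\begin{equation}\label{23}
\max\dot\Phi=\frac f2+\frac{\epsilon^2\sin^2\vartheta}2+O(\epsilon^4)=\frac{\Phi-R}{2R}+O(\epsilon^4).
\end{equation}

For a suitable constant $C$, every allowed ray on the surface $\Phi=R(1-C\epsilon^4)$ thus has $\dot\Phi<0$, and the region inside it is invariant. A point with $\Phi>R(1+C\epsilon^4)$ lies either in the shell or in $r>R$. In both cases some allowed ray there has $\dot\Phi>0$. Fact (a), whose proof is unchanged, then shows that no bounded invariant set contains such a point. Consequently, {\em in every slicing (\ref{21}) the event horizon lies at}
\begin{equation}\label{24}
r=2GM-\frac{\theta^2\Lambda^2}{2GM}\sin^2\vartheta+O\Big(\frac{\theta^4\Lambda^4}{R^3}\Big).
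\end{equation}
There is no first-order term. This agrees with \cite{N2}, but here no angular momentum has been set to zero.

In summary, the event horizon of the Schwarzschild black hole on the space (\ref{1}) has been found to all orders in $\theta$. It is the convex surface (\ref{14}), (\ref{16}), with equatorial radius (\ref{11}). This turns the shrinking of the horizon proposed in \cite{N2} into an exact causal statement. There is no lower limit on $\theta$. Instead, (\ref{10}) is a sharp upper limit, equivalent to a minimal mass
\[
M\ge\frac{3\sqrt3}{4G}\,\theta\Lambda .
\]
In particular, no horizon survives if the cutoff is removed at fixed $\theta$ and $M$. Before it disappears, the horizon detaches from $r=2GM$ and develops conical tips at the value (\ref{20}).

These results concern rays on a prescribed metric, and we have not solved deformed field equations. Geometric optics requires $\Lambda R\gg1$. At both thresholds $\Lambda R$ is of order $R^2/\theta$, so this condition holds for black holes much larger than $\sqrt\theta$. The values (\ref{10}) and (\ref{20}) refer to the flat slicing, whereas (\ref{24}) holds for all the slicings (\ref{21}). The effect of this horizon on Hawking radiation remains open.

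\end{document}
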